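\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\W{\Omega}
\def\La{\Lambda}
\def\la{\lambda}
\def\cC{\mathcal{C}}

\begin{document}

\title{\textbf{Gabor orthonormal bases and tilings: unions of intervals and a planar counterexample}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the sets $\W$ whose normalized characteristic function generates a Gabor orthonormal basis, with no assumption on the set of time-frequency shifts. If $\W\subset\R$ is a finite union of intervals, we show that the time shifts form a locally finite set and that the frequencies attached to each time shift are periodic. We deduce that an arbitrary union of two intervals generates such a basis if and only if it tiles the line, and that all its bases are standard. This includes the case left open by Agora, Antezana and Kolountzakis. For three intervals we exhibit a non-standard basis. Finally, in every dimension $d\geq2$ we construct a finite union of boxes that generates a lattice Gabor orthonormal basis but neither tiles nor is spectral. Thus the Fuglede--Gabor problem has a negative answer for $d\geq 2$.

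\medskip
\noindent\textbf{Keywords:} Gabor bases; Tilings; Spectral sets; Fuglede--Gabor problem\\
\textbf{AMS Mathematics Subject Classification:} 42C15, 52C22
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the orthonormal bases of $L^2(\R^d)$ of the form
$$
\{e^{2\pi i\langle\nu,x\rangle}g(x-t):\ (t,\nu)\in\La\},\qquad g=|\W|^{-1/2}\chi_\W ,
$$
where $\W\subset\R^d$ is bounded and $\La\subset\R^{2d}$ is arbitrary. If $\W$ tiles $\R^d$ with a set $T$, and each $\La_t$ is a spectrum of $\W$, then $\La=\bigcup_{t\in T}\{t\}\times\La_t$ gives such a basis. These bases are called \textbf{standard}. The \textbf{Fuglede--Gabor problem} \cite[Problem 1.2]{LM} asks whether, conversely, the existence of some basis forces $\W$ to tile and to be spectral.

\medskip

The answer is known to be affirmative when $\La$ is a Cartesian product (Dutkay and Lai \cite{DL}), for several families of lattices (Lai and Mayeli \cite{LM}), and for all lattices when $d=1$ (Liehr \cite{Li}). Less is known for general $\La$. Certain convex bodies generate no basis \cite{CL,IM}. Gabardo, Lai and Wang \cite{GLW} proved that every basis generated by an interval is standard. The closest work to ours is that of Agora, Antezana and Kolountzakis \cite{AAK}, who considered
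\begin{equation}\label{two}
\W=[0,\alpha)\cup[\alpha+\beta,1+\beta),\qquad 0<\alpha\leq 1/2,\quad\beta>0 .
\end{equation}
Their main theorem and its consequences say that if $\alpha<1/2$, or if $\alpha=1/2$ and $\beta\geq1/2$, then a basis exists only when $\W$ tiles, and every basis is standard. Their method requires a tight packing region, and they left open the case $\alpha=1/2$, $\beta<1/2$.

\medskip

We prove three results.
\begin{itemize}
\item[(a)] If $\W\subset\R$ is any finite union of intervals, then in every basis the time shifts form a locally finite set, and the frequencies attached to each time shift form a periodic set (Theorem \ref{structure}). Conclusions of this kind were known, for general compactly supported windows, when $\La$ is a product \cite{DPL} or a lattice \cite{Li}.
\item[(b)] For \emph{all} $\alpha$ and $\beta$, the set \eqref{two} generates a basis if and only if it tiles, and every basis is standard (Theorem \ref{main}). The last assertion fails for three intervals (Example \ref{three}).
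\item[(c)] For every $d\geq2$ the Fuglede--Gabor problem has a negative answer, even when $\La$ is a lattice and $\W$ is a finite union of boxes. Both conclusions fail for the same set (Theorem \ref{counter}).
\end{itemize}
We do not settle the Fuglede--Gabor problem for general subsets of the line. To our knowledge it remains open for three intervals.

\medskip

As in \cite{GLW,AAK}, orthogonality is read from the zeros of the short time Fourier transform. We use no packing regions. They are replaced by an argument from additive combinatorics, which gives (a), and by a descent on the length of the overlaps of translates of $\W$, which gives (b). Passing from finitely many gap lengths to periodicity is an idea from the study of spectra \cite{BM,IK}, used for Gabor bases in \cite{DPL}.

The lattice in (c) is of the block triangular type for which Lai and Mayeli \cite{LM} found windows made of more than one fundamental domain. The set is built in layers, as are counterexamples to Fuglede's conjecture in \cite{KM,FMM,Z}, and we test it with the weak tiling criterion of Lev and Matolcsi \cite{LeM}.

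\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x\in\R$ to $\Z$. A subset of $\R$ is \textbf{relatively dense} if, for some $M$, it meets every interval of length $M$.

\subsection{Short time Fourier transform}

Let $\|g\|_2=1$. For $\la=(t,\nu)$ put $g_\la(x)=g(x-t)e(\langle\nu,x\rangle)$ and $V_gf(\la)=\langle f,g_\la\rangle$. The function $V_gf$ is continuous, $\|V_gf\|_2=\|f\|_2$, and $|\langle g_\la,g_\mu\rangle|=|V_gg(\la-\mu)|$ (see \cite{Gro}). So $\{g_\la\}_{\la\in\La}$ is orthonormal exactly when $V_gg$ vanishes on $(\La-\La)\setminus\{0\}$. In that case $\La$ is uniformly discrete, with a separation constant depending only on $g$. Translating $\La$ preserves orthonormality and completeness.

The next lemma is a form of the tiling criterion of \cite{GLW,AAK}.

\begin{lem}\label{complete}
Let $\La$ be a finite union of cosets of a full-rank lattice, and suppose that $\La$ has density one. If $\{g_\la\}_{\la\in\La}$ is orthonormal, then it is a basis.
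\end{lem}

\begin{proof}
Let $P$ be the projection onto the closed span of the system, and let $\|f\|_2=1$. The function $w\mapsto\|Pf_w\|_2^2=\sum_\la|V_gf(\la-w)|^2$ is continuous, periodic and at most $1$. Its mean is $\|V_gf\|_2^2=1$. Hence it equals $1$ at $w=0$, and $Pf=f$.
\end{proof}

\subsection{Tilings}

A set $\W$ \textbf{tiles} with $T$ if $\sum_{t\in T}\chi_\W(x-t)=1$ a.e. It is \textbf{spectral}, with spectrum $\Gamma$, if $\{e(\langle\nu,x\rangle)\}_{\nu\in\Gamma}$ is an orthogonal basis of $L^2(\W)$.

\begin{thm}[{\L}aba \cite{L}]\label{laba}
The set \eqref{two} tiles if and only if it is spectral. This happens exactly when $\alpha<1/2$ and $\beta\in\N$, or $\alpha=1/2$ and $\beta\in\frac12\N$.
\end{thm}

\begin{thm}[Lev and Matolcsi \cite{LeM}]\label{weak}
If a bounded measurable set $\W\subset\R^d$ is spectral, then $\chi_\W*\mu=\chi_{\R^d\setminus\W}$ a.e.\ for some positive, locally finite measure $\mu$.
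\end{thm}

\begin{lem}\label{hole}
Let $\W$ be bounded and put $\Delta=\{t:|\W\cap(\W+t)|>0\}$. Suppose that a set $H$ of positive measure is disjoint from $\W$ and satisfies $H-\W\subset\Delta$. Then $\W$ neither tiles nor is spectral.
\end{lem}

\begin{proof}
Otherwise there is a measure $\mu$ as in Theorem \ref{weak}. (For a tiling with $T\ni0$, take the counting measure of $T\setminus\{0\}$.) Integrating over $\W$ gives $\int|\W\cap(\W+t)|\,d\mu(t)=0$, so $\mu(\Delta)=0$. Then $\chi_\W*\mu(x)=\mu(x-\W)=0$ on $H$, a contradiction.
\end{proof}

\subsection{Other tools}

Besides the infinite Ramsey theorem, we use the following classical facts.
\begin{itemize}
\item[(F1)] If $S\subset\Z$ has positive upper Banach density, then $S-S$ is relatively dense \cite{Fu}.
\item[(F2)] A nonzero sum $\sum_{j=1}^Nc_je(x_j\xi)$, with distinct $x_j\in[0,L]$, has at most $L|J|+N$ zeros in a real interval $J$ \cite[Part III, Problem 206]{PS}.
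\item[(F3)] (Pl\"unnecke--Ruzsa \cite{TV}.) If $X$ is a finite subset of an abelian group and $\#(X-X)\leq D\,\#X$, then the $k$-fold sumset $X+\dots+X$ has at most $D^k\#X$ elements.
\item[(F4)] (Bohr.) If $E\subset\R$ is finite and $\eta>0$, then the set of $h$ such that $|e(hx)-1|\leq\eta$ for all $x\in E$ is relatively dense.
\end{itemize}

\section{Orthogonality and the structure of the time-frequency set}\label{sec3}

Throughout this section
$$
\W=\bigcup_{j=1}^n[a_j,b_j),\qquad 0=a_1<b_1<a_2<\dots<b_n=L,\qquad|\W|=1,
$$
$g=\chi_\W$, and $\{g_\la\}_{\la\in\La}$ is an orthonormal basis of $L^2(\R)$. The normalization is no restriction, since we may translate and dilate $\W$. Let $T$ be the projection of $\La$ on the first coordinate, and let $\La_t=\{\nu:(t,\nu)\in\La\}$.

\begin{thm}\label{structure}
The set $T$ has finitely many points in each bounded interval. For every $t\in T$ there is $p>0$ such that $\La_t+p=\La_t$.
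\end{thm}

We fix some notation, and leave the proof for the next two subsections. Put $\W_\tau=\W\cap(\W+\tau)$ and
$$
F_\tau(\xi)=2\pi i\xi\int_{\W_\tau}e(\xi x)\,dx .
$$
This is a sum of at most $4n$ terms $\pm e(\xi x)$, one for each endpoint $x$ of $\W_\tau$. If $\la-\mu=(\tau,\xi)$ with $\xi\neq0$, then
\begin{equation}\label{decay}
|\langle g_\la,g_\mu\rangle|=\frac{|F_\tau(\xi)|}{2\pi|\xi|}\leq\frac n{|\xi|}.
\end{equation}
In particular $F_\tau(\xi)=0$ for all $(\tau,\xi)\in\La-\La$. Let $\delta_0\leq1$ be the least length of an interval or a gap of $\W$, and put
$$
A(\xi)=\sum_je(\xi a_j),\qquad B(\xi)=\sum_je(\xi b_j).
$$
For $0\leq\tau<\delta_0$ we have $\W_\tau=\bigcup_j[a_j+\tau,b_j)$. Hence
\begin{equation}\label{AB}
e(\tau\xi)A(\xi)=B(\xi)\qquad\text{if }(\tau,\xi)\in\La-\La\text{ and }0\leq\tau<\delta_0 .
\end{equation}

Let $\cC$ be a subset of $\La$ lying in a vertical strip of finite width. We call $\cC$ \textbf{thick} if, for some $\kappa>0$, there are arbitrarily long intervals $J$ with $\#\{(t,\nu)\in\cC:\nu\in J\}\geq\kappa|J|$. Otherwise $\cC$ is \textbf{thin}. A finite union of thin sets is thin.

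\subsection{Discreteness outside a thin set}

Let $K=n(n+2)$.

\begin{lem}\label{recurrence}
Suppose that $e(k^2\tau\xi)A(k\xi)=B(k\xi)$ for $k=0,\dots,K$, that $A(\xi)\neq0$, and that $\|\tau\xi\|<1/2$. Then $\tau\xi$ and $\xi$ are integers.
\end{lem}

\begin{proof}
Put $w=e(\tau\xi)$, $x_j=e(\xi a_j)$ and $y_j=e(\xi b_j)$. For $k\in\Z$ let
$$
B_k=\sum_jy_j^k,\qquad C_k=w^{k^2}\sum_jx_j^k .
$$
Write $\prod_j(z-y_j)=\sum_{i=0}^np_iz^i$. Then $\sum_ip_iB_{k+i}=0$ for all $k$, while
$$
w^{-k^2}\sum_{i=0}^np_iC_{k+i}=\sum_{i=0}^n\sum_{j=1}^np_iw^{i^2}x_j^i\,(w^{2i}x_j)^k .
$$
The right side is a combination of at most $n(n+1)$ geometric sequences, and it vanishes for $k=0,\dots,K-n$. By the Vandermonde determinant it vanishes for all $k\in\Z$. So $(B_k)$ and $(C_k)$ satisfy the same recurrence, with $p_0p_n\neq0$, and they agree for $0\leq k<n$. Hence they agree on $\Z$.

The cases $k=\pm1$ give $wA(\xi)=B(\xi)=\overline wA(\xi)$. Thus $w^2=1$, and so $w=1$. Now the $x_j$ and the $y_j$ have the same power sums, and therefore the same product. That is, $e(\xi)=e\big(\xi\sum_j(b_j-a_j)\big)=1$.
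\end{proof}

\begin{lem}\label{cells}
For every bounded interval $I$ there is a finite set $S\subset I$ such that $\{(t,\nu)\in\La:t\in I\setminus S\}$ is thin.
\end{lem}

\begin{proof}
Let $\varepsilon=1/100$. Sort the points $(t,\nu)$ of $\La\cap(I\times\R)$ by the approximate values of $t$ and of the numbers $\nu a_j,\nu b_j$ modulo $1$. This gives finitely many classes $\cC$, each with the property that every $(\tau,\xi)\in\cC-\cC$ satisfies
$$
|\tau|<\delta_0,\qquad\|\xi a_j\|\leq\varepsilon,\qquad\|\xi b_j\|\leq\varepsilon\qquad(1\leq j\leq n).
$$
It suffices to show that a thick class $\cC$ has only finitely many first coordinates.

Put $G=\cC-\cC$. For $z=(\tau,\xi)$ and $z'=(\tau',\xi')$ define $q(z)=\tau\xi$ and $\omega(z,z')=\tau\xi'+\tau'\xi$. If $z\in G$, then $A(\xi)$ and $B(\xi)$ are nonzero, with arguments in $[-2\pi\varepsilon,2\pi\varepsilon]$. By \eqref{AB} and the symmetry $G=-G$, we get $\|q\|\leq2\varepsilon$ on $G$. The identity
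\begin{equation}\label{polar}
\omega(\la-\la',\mu-\mu')=q(\la-\mu')+q(\la'-\mu)-q(\la-\mu)-q(\la'-\mu')
\end{equation}
then gives $\|\omega\|\leq8\varepsilon$ on $G\times G$. (This approximate duality is reminiscent of Meyer's harmonious sets \cite{Me}.)

\medskip
\noindent\textbf{Step 1.} \emph{There is $C_1$ such that $\#\{(\tau,\xi)\in G:\xi\in J\}\leq C_1(|J|+1)$ for every interval $J$.}

Since $\La$ is uniformly discrete, the integer parts of the second coordinates of $\cC$ have positive upper Banach density. By (F1), the second coordinates of $G$ meet every interval of some length $M$. Put $c=1/(4M+4)$.

Suppose that two points of $G$ differ by $(s,\eta)$, with $|s|,|\eta|\leq c$. For every $(\tau',\xi')\in G$ we have $\|s\xi'+\eta\tau'\|\leq16\varepsilon$, and hence $\|s\xi'\|\leq16\varepsilon+c$. If $s\neq0$, we can choose $\xi'$ within $M$ of $1/(2s)$, and then $\|s\xi'\|\geq\frac12-cM$. This is impossible, because $16\varepsilon+c+cM<\frac12$.

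So all points of $G$ in a square of side $c$ have the same first coordinate $\tau$. Their second coordinates are zeros of $F_\tau$, which is not identically zero as $|\tau|<\delta_0$. By (F2) there are at most $cL+4n$ of them. Step 1 follows.

\medskip
\noindent\textbf{Step 2.} \emph{For each $k\geq1$, every infinite subset of $\cC$ contains distinct points $\la,\la'$ with $k(\la-\la')\in G$.}

Suppose that there is no such pair among $\la_1,\dots,\la_N\in\cC$. Let $R$ be the diameter of the set of their second coordinates. By thickness there is an interval $J$, with $|J|\geq R+1$, such that
$$
X=\{(t,\nu)\in\cC:\nu\in J\}\cup\{\la_1,\dots,\la_N\}
$$
has at least $\kappa|J|$ elements. We have $X-X\subset G$. The second coordinates of $X-X$ lie in three intervals of total length $4|J|+4R$. By Step 1,
$$
\#(X-X)\leq8C_1|J|\leq D\,\#X,\qquad D=8C_1/\kappa .
$$
The $N$ sets $X+k\la_i$ are pairwise disjoint, and they lie in the $(k+1)$-fold sumset of $X$. By (F3), $N\leq D^{k+1}$. As $D$ does not depend on $N$, Step 2 follows.

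\medskip
\noindent\textbf{Step 3.} Suppose that $\cC$ has infinitely many first coordinates. Start from an infinite subset whose first coordinates are distinct, and apply Ramsey's theorem and Step 2 for $k=1,\dots,K$ in turn. We obtain an infinite set $Y\subset\cC$, with distinct first coordinates, such that $kz\in G$ for all $z\in Y-Y$ and $1\leq k\leq K$.

By \eqref{AB}, Lemma \ref{recurrence} applies to every $(\tau,\xi)\in Y-Y$ with $\tau>0$. So $\xi$ and $\tau\xi$ are integers for all $(\tau,\xi)\in Y-Y$. By \eqref{polar}, $\omega$ takes integer values on $(Y-Y)\times(Y-Y)$.

Fix a nonzero $z_0=(\tau_0,\xi_0)\in Y-Y$. Since $|\W_{\tau_0}|>0$, orthogonality forces $\xi_0\neq0$. For every $z=(\tau,\xi)\in Y-Y$,
$$
\xi_0^2\,\tau=\xi_0\,\omega(z,z_0)-\xi\,q(z_0)\in\Z .
$$
Since $|\tau|<\delta_0$, only finitely many values of $\tau$ occur. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

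So far only orthogonality has been used. Completeness will remove the thin set.

\begin{lem}\label{return}
Let $t\in T$, and let $S\subset(t-L,t+L)$ be a finite set such that
$$
\La'=\{(s,\nu)\in\La:\ |s-t|<L,\ s\notin S\}
$$
is thin. Then $t\in S$. If $\La'$ is empty, then for every $r>0$ there is a symmetric, relatively dense set $H$ such that $\operatorname{dist}(\nu_0+h,\La_t)\leq r$ for all $\nu_0\in\La_t$ and $h\in H$.
\end{lem}

\begin{proof}
Fix $\nu_0\in\La_t$, and translate $\La$ and $S$ so that $(t,\nu_0)=(0,0)$. The constants $C$ below depend only on $\W$ and $S$, and not on $\nu_0$.

For $0<\eta<1$, let $H_\eta$ be the set of $h$ such that $|e(hx)-1|\leq\eta$ for all endpoints $x$ of the sets $\W_s$, $s\in S$. It is symmetric, and it is relatively dense by (F4). Take $h\in H_\eta$ such that $\La'$ has no point $(s,\nu)$ with $|\nu-h|\leq1/\eta$. Such an $h$ exists because $\La'$ is thin. If $\La'$ is empty, every $h\in H_\eta$ will do.

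Expand $g_{(0,h)}$ in the basis. Only the points $\mu=(s,\nu)$ with $|s|<L$ contribute. By \eqref{decay} and uniform discreteness, the coefficients with $\mu\in\La'$ have square sum at most $C\eta$. If $s\in S$, then $F_s(\nu)=0$, so $|F_s(\nu-h)|\leq4n\eta$ and
$$
|\langle g_{(0,h)},g_\mu\rangle|\leq\frac{n\eta}{|\nu-h|}.
$$
Hence the coefficients with $s\in S$ and $|\nu-h|>\sqrt\eta$ also have square sum at most $C\eta$.

At most $C$ terms remain. They have $s\in S$ and $|\nu-h|\leq\sqrt\eta$, and their coefficients have modulus at most $1$. Multiply the expansion by $e(-hx)$, and replace $e((\nu-h)x)$ by $1$ in these terms. It follows that $\chi_\W$ is within $C\sqrt\eta$, in $L^2$, of the span of
$$
\{\chi_{\W+s}:\ s\in S,\ \operatorname{dist}(h,\La_s)\leq\sqrt\eta\}.
$$
Distinct translates of $\chi_\W$ are linearly independent, so $\chi_\W$ is at positive distance from the span of $\{\chi_{\W+s}:s\in S\setminus\{0\}\}$. For small $\eta$ we must therefore have $0\in S$ and $\operatorname{dist}(h,\La_0)\leq\sqrt\eta$. This proves both assertions.
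\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Given a bounded interval $I$, apply Lemma \ref{cells} to $I+(-L,L)$, and let $S$ be the resulting finite set. By Lemma \ref{return}, $T\cap I\subset S$. So $T$ is locally finite.

Now fix $t\in T$. The second part of Lemma \ref{return} applies, with $S=T\cap(t-L,t+L)$. It shows that $\La_t$ is relatively dense, say with gaps at most $M$. The set $\La_t-\La_t$ consists of zeros of the entire function $F_0\not\equiv0$. So there is $0<r<1/2$ such that its points in $[-M-1,M+1]$ are more than $2r$ apart.

Take the set $H$ corresponding to this $r$, and $h\in H$ with $h>1$. For $\nu\in\La_t$, let $\varphi(\nu)$ be a point of $\La_t$ within $r$ of $\nu+h$. If $\nu<\nu'$ are consecutive in $\La_t$, then $\varphi(\nu')-\varphi(\nu)$ and $\nu'-\nu$ are points of $\La_t-\La_t$ within $2r$ of each other. Hence they are equal. So $\varphi(\nu)-\nu$ is a constant $p>0$, with $|p-h|\leq r$ and $\La_t+p\subset\La_t$.

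Using $-h$, we find $p'$ with $|p'-h|\leq r$ and $\La_t-p'\subset\La_t$. Then $p-p'\in\La_t-\La_t$ and $|p-p'|\leq2r$. Thus $p=p'$, and $\La_t+p=\La_t$.
\end{proof}

\section{The case of two intervals}

\begin{thm}\label{main}
Let $\W$ be as in \eqref{two}, with any $0<\alpha\leq1/2$ and $\beta>0$, and let $g=\chi_\W$. Then $\{g_\la\}_{\la\in\La}$ is an orthonormal basis of $L^2(\R)$ if and only if $\La$ is standard. Consequently, such a basis exists if and only if $\W$ tiles the line, that is, if and only if
\begin{itemize}
\item[(i)] $\alpha<1/2$ and $\beta\in\N$, or
\item[(ii)] $\alpha=1/2$ and $\beta\in\frac12\N$.
\end{itemize}
\end{thm}

\begin{rem}
We prove the theorem for all parameters, without using \cite{AAK}. One reason is that the arXiv version of that paper takes $\W\times[0,1)$ as a packing region for all $\alpha<1/2$, which is not always correct. For $\alpha=1/10$ and $\beta=1/2$ we have $\W\cap(\W+\frac45)=[\frac45,\frac9{10})\cup[\frac75,\frac32)$. So $V_gg$ vanishes at $(\frac45,\frac56)$, a difference of two interior points of that region.
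\end{rem}

\subsection{Short overlaps are impossible}

In this subsection we keep the setting of Section \ref{sec3}, with any $n\geq2$. For $t\in T$, choose a period $p>0$ of $\La_t$ and define
$$
c_t(u)=\frac1p\sum_{\nu\in\La_t\cap[0,p)}e(\nu u)\quad\text{if }u\in\tfrac1p\Z,\qquad c_t(u)=0\quad\text{otherwise}.
$$
Thus $\rho_t:=c_t(0)>0$ is the density of $\La_t$. For $t\notin T$ put $c_t=0$.

\begin{lem}\label{kernel}
For all $x\in\R$ and $u\neq0$,
\begin{equation}\label{ker}
\sum_{t\in T}\rho_t\,\chi_\W(x-t)=1\qquad\text{and}\qquad\sum_{t\in T}c_t(u)\,\chi_{\W_u}(x-t)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q_t$ be the projection onto the closed span of $\{g_{(t,\nu)}:\nu\in\La_t\}$. Apply Poisson summation to $f\chi_{\W+t}$ on each of the finitely many cosets of $p\Z$ that form $\La_t$. This gives
$$
Q_tf(x)=\sum_uc_t(u)\,\chi_{\W_u}(x-t)\,f(x-u)\qquad\text{a.e.}
$$
We have $\sum_tQ_t=I$. For $x$ in a bounded interval only finitely many pairs $(t,u)$ occur, by Theorem \ref{structure}. Taking for $f$ characteristic functions of short intervals, we separate the different values of $u$ and get \eqref{ker} a.e. The sums are right-continuous in $x$, so \eqref{ker} holds everywhere.
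\end{proof}

Let $\delta=\min(b_1-a_1,\,b_n-a_n)$. Note that $\W_{L-v}=[L-v,L)$ for $0<v\leq\delta$.

\begin{lem}\label{descent}
If $t,t'\in T$ are distinct, then $(\W+t)\cap(\W+t')$ is not an interval of length in $(0,\delta]$.
\end{lem}

\begin{proof}
Fix $t\in T$. Let $\mathcal V$ be the set of $v\in(0,\delta]$ such that $(\W+t)\cap(\W+t')$ is an interval of length $v$ for some $t'\in T\setminus\{t\}$. Let $\mathcal U$ be the finite set of $v\in(0,\delta]$ such that $c_t(L-v)\neq0$.

\medskip
\noindent\emph{If $v\in\mathcal U$, then $\mathcal V$ has an element $v'\leq v$.} Put $u=L-v>0$. By \eqref{ker},
$$
\sum_{y<s\leq y+v}c_s(u)=0\qquad\text{for every }y .
$$
Looking at the jumps in $y$, we get $c_{s+v}(u)=c_s(u)$ for all $s$. Hence $t+v\Z\subset T$. Choose $k\in\N$ with $kv\in[L-v,L)$. Then $(\W+t)\cap(\W+t+kv)$ is an interval of length $L-kv\in(0,v]$.

\medskip
\noindent\emph{If $v\in\mathcal V$, then $\mathcal U$ has an element $v'<v$.} Take the corresponding $t'$, and $\nu'\in\La_{t'}$. Orthogonality gives $\La_t\subset\nu'+v^{-1}(\Z\setminus\{0\})$. So the period of $\La_t$ is $p=N/v$ for some $N\in\N$, and
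$$
\La_t=\nu'+v^{-1}(R+N\Z),\qquad\varnothing\neq R\subset\{1,\dots,N-1\}.
$$
Therefore $|c_t(kv/N)|=p^{-1}\big|\sum_{r\in R}e(rk/N)\big|$ for $k\in\Z$. Since $R$ is a nonempty proper subset of $\Z/N\Z$, this is nonzero for at least two residues $k$ modulo $N$. The interval $[L-v,L)$ contains one point $kv/N$ for each residue. So $c_t$ is nonzero at two points of this interval, and one of them lies in $(L-v,L)$.

\medskip
The two claims show that the finite set $\mathcal U$ has no least element. So $\mathcal U$ is empty, and then so is $\mathcal V$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Standard sets give bases. In view of Theorem \ref{laba}, it only remains to prove that every basis is standard.

Here $L=1+\beta$ and $\delta=\alpha$. Put $\ell=1-\alpha$, and consider the measure $m$ with mass $\rho_t$ at each $t\in T$. If $\tau\geq\ell$, then
$$
\W_\tau=[\alpha+\beta,L)\cap[\tau,\tau+\alpha).
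$$
This is an interval of length at most $\alpha$, and it is nonempty exactly when $\beta<\tau<L$. By Lemma \ref{descent},
\begin{equation}\label{forbidden}
(T-T)\cap[\ell,\infty)\cap(\beta,L)=\varnothing .
\end{equation}
Let $t\in T$, and let $x$ increase to $t+L$ in the first identity of \eqref{ker}. We get
$$
m([t,t+\ell))+m([t+L-\alpha,t+L))=1 .
$$
Since $L-\alpha=\ell+\beta$, the second term vanishes by \eqref{forbidden}. Therefore
\begin{equation}\label{window}
m([t,t+\ell))=1\qquad\text{for every }t\in T .
\end{equation}

\medskip
\noindent\textbf{(i) Case $\beta<\ell$.} By \eqref{forbidden} and \eqref{window}, $m([t,t+L))=1$ for all $t\in T$. So every interval $[y,y+L)$ has mass at most $1$, as one sees from the first point of $T$ in it. Integrating $\chi_\W*m=1$ over $[0,R]$ gives
$$
R\leq m([-L,R])\leq R/L+2 .
$$
This is false for large $R$, because $L>1$. So there is no basis in this case, which includes $\alpha=1/2$, $\beta<1/2$.

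\medskip
\noindent\textbf{(ii) Case $\beta\geq\ell$.} Now $T-T$ avoids $(\beta,\beta+1)$. Suppose that two consecutive points $t<t'$ of $T$ satisfy $t'-t<\ell$. By \eqref{window} at $t$, we have $\rho_{t'}<1$. By \eqref{window} at $t'$, the next point of $T$ is then less than $t'+\ell$. By induction, all gaps of $T$ to the right of $t$ are shorter than $\ell<1$. As $T$ is locally finite, it meets $t+(\beta,\beta+1)$, a contradiction.

Hence $T\cap[t,t+\ell)=\{t\}$, and $\rho_t=1$, for all $t\in T$. By \eqref{ker}, $\W$ tiles with $T$. It follows that $\{g_{(t,\nu)}\}_{\nu\in\La_t}$ is an orthonormal basis of $L^2(\W+t)$ for each $t\in T$. So $\La$ is standard. \qed

\subsection{Three intervals}

The following example transfers to the line, through $\Z_6\cong\Z_2\times\Z_3$, the mechanism behind the non-standard bases for the square in \cite{GLW}.

\begin{exa}\label{three}
Let $E=\{0,2,4\}$ and
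$$
\W=[0,1)\cup[2,6)\cup[7,8)=\{0,3\}+E+[0,1),\qquad g=\chi_\W/\sqrt6,
$$
$$
\La=\big(6\Z\times\tfrac13\Z\big)\cup\big((2+6\Z)\times(\tfrac12+\tfrac13\Z)\big).
$$
The set $\W$ tiles with $6\Z$, and $\widehat\chi_\W$ vanishes on $\frac13\Z\setminus\{0\}$. So each of the two parts of $\La$ gives an orthonormal system.

A difference $(\tau,\xi)$ between the two parts has $\tau\in2\Z$ and $e(3\xi)=-1$. For even $\tau$,
$$
\W\cap(\W+\tau)=\{0,3\}+\big(E\cap(E+\tau)\big)+[0,1).
$$
So $V_gg(\tau,\xi)$ has the factor $1+e(-3\xi)=0$. Since $\La$ has density one, it gives a basis by Lemma \ref{complete}. This basis is not standard, because $\W$ and $\W+2$ overlap.
\end{exa}

\section{The case of dimension $d\geq2$}

Write each $i\in\{0,\dots,7\}$ in binary as $i=i_0+2i_1+4i_2$. For $r=0,1,2$ define
$$
P_r=\{(i,j)\in\{0,\dots,7\}^2:\ i_r=j_{2-r}\}.
$$
Split the unit square into two inner rectangles and a frame:
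$$
S_0=[\tfrac14,\tfrac12)\times[\tfrac14,\tfrac34),\qquad
S_2=[\tfrac12,\tfrac34)\times[\tfrac14,\tfrac34),\qquad
S_1=[0,1)^2\setminus(S_0\cup S_2).
$$
Let
$$
\W=\bigcup_{r=0}^2(P_r+S_r),\qquad
\La=\Big\{\Big((a,8b),\big(\tfrac k8,\ l+\tfrac a8\big)\Big):\ a,b,k,l\in\Z\Big\}.
$$
Then $\W\subset[0,8)^2$ is a finite union of rectangles of total area $32$, and $\La\subset\R^4$ is a lattice of density one.

\begin{thm}\label{counter}
Let $d\geq2$ and $\W^{(d)}=\W\times[0,1)^{d-2}$. The function $\chi_{\W^{(d)}}/\sqrt{32}$ generates a Gabor orthonormal basis of $L^2(\R^d)$ along a lattice. However, $\W^{(d)}$ neither tiles $\R^d$ by translations nor is spectral.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{isbasis}
If $g=\chi_\W/\sqrt{32}$, then $\{g_\la\}_{\la\in\La}$ is an orthonormal basis of $L^2(\R^2)$.
\end{lem}

\begin{proof}
By Lemma \ref{complete} it suffices to show that $V_gg$ vanishes on $\La\setminus\{0\}$. Let $t=(a,8b)$ and $\nu=(\frac k8,l+\frac a8)$. Since $t\in\Z^2$ and the sets $S_r$ partition the unit square,
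$$
32\,V_gg(t,\nu)=\sum_{r=0}^2\widehat\chi_{S_r}(\nu)\sum_{(i,j)\in P_r\cap(P_r+t)}e\Big(-\frac{ki+aj}8\Big).
$$
If $b\neq0$, the inner sums are empty.

Let $b=0$ and $a\neq0$. Fix $r$, and fix an $i$ that occurs in the inner sum. Then $i$ and $i-a$ belong to $\{0,\dots,7\}$ and have the same digit in position $r$. The corresponding $j$ are exactly those with $j_{2-r}=i_r$. Let $s$ be the lowest position in which $i$ and $i-a$ differ. Then $s\neq r$, and $a$ is an odd multiple of $2^s$. Changing the digit $j_{2-s}$ preserves the condition on $j$ and multiplies $e(-aj/8)$ by $-1$. So the sum over $j$ is zero.

Finally, let $t=0$. Each inner sum equals $4\sum_{i=0}^7e(-ki/8)$. Hence
$$
32\,V_gg(0,\nu)=4\,\widehat\chi_{[0,8)\times[0,1)}(k/8,l),
$$
which vanishes unless $k=l=0$.
\end{proof}

\begin{lem}\label{overlap}
$|\W\cap(\W+t)|>0$ for every $t\in[-5,5]^2$.
\end{lem}

\begin{proof}
Let $X=\{0,1,4,5\}$ and $Y=\{2,3,6,7\}$, so that $P_1=X^2\cup Y^2$. We have
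$$
X-X=\{0,\pm1,\pm3,\pm4,\pm5\},\qquad Y-X\supset\{\pm1,\pm2,\pm3,5\}.
$$
Let $v\in\Z^2\cap[-5,5]^2$ have an odd coordinate. If neither coordinate is $\pm2$, then $v\in X^2-X^2$. Otherwise $v$ or $-v$ lies in $Y^2-X^2$. In both cases $v\in P_1-P_1$.

Suppose first that $t\notin(2\Z)^2$. Then there is such a $v$ with $s=t-v\in(-1,1)^2$, and $\W\cap(\W+t)$ contains a translate of $S_1\cap(S_1+s)$. The squares $[0,1]^2$ and $[0,1]^2+s$ meet in a nondegenerate rectangle, one of whose corners lies on both boundaries. The interior points of the rectangle near that corner belong to both frames. So $|S_1\cap(S_1+s)|>0$.

Suppose now that $t\in\{0,\pm2,\pm4\}^2$. It is enough to show that $t\in P_r-P_r$ for some $r$. If $|t_1|\leq2$, use $P_2\supset\{0,1,2,3\}\times\{0,2,4,6\}$. If $|t_2|\leq2$, use $P_0\supset\{0,2,4,6\}\times\{0,1,2,3\}$. The remaining vectors $(\pm4,\pm4)$ lie in $X^2-X^2$.
\end{proof}

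\begin{proof}[Proof of Theorem \ref{counter}]
The basis is the tensor product of the basis in Lemma \ref{isbasis} with the basis generated by $\chi_{[0,1)^{d-2}}$ along $\Z^{2(d-2)}$.

The square $H=(\frac{15}4,4)\times(4,\frac{17}4)$ is contained in $(3,4)+S_1$, and $(3,4)\notin P_1$. So $H$ is disjoint from $\W$. Moreover $H-\W\subset[-5,5]^2$. Hence $H\times(0,1)^{d-2}$ is disjoint from $\W^{(d)}$, and
$$
H\times(0,1)^{d-2}-\W^{(d)}\subset[-5,5]^2\times(-1,1)^{d-2}.
$$
By Lemma \ref{overlap}, $\W^{(d)}$ overlaps in positive measure with its translate by any vector of the set on the right. Lemma \ref{hole} finishes the proof.
\end{proof}

\begin{rem}
If a nonnegative window generates a Gabor orthonormal basis along a Cartesian product, then its support tiles \cite{DL}. So the window of Theorem \ref{counter} generates a lattice basis but no product basis. Iosevich and Mayeli \cite[Question 4.4]{IM} asked for a window that generates a basis but no product basis. Liehr \cite{Li} gave an example on the line, with unbounded support. Ours is a multiple of the characteristic function of a bounded set.
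\end{rem}

\begin{rem}
The Liu--Wang conjecture \cite{LW}, as formulated for $\R^d$ in \cite[Section 4]{DPL}, asserts in particular that a compactly supported window of a product basis has constant modulus on its support. A simpler version of the above construction shows that this fails for $d\geq2$. Let
$$
(U_{ij})_{i,j=0,1}=\frac15\begin{pmatrix}3&4\\4&-3\end{pmatrix},\qquad
g=\frac1{\sqrt2}\sum_{i,j}U_{ij}\,\chi_{(i,j)+[0,1)^2}.
$$
Take the time shifts $(a,2b)$ and the frequencies $(k/2,l)$, with $a,b,k,l\in\Z$. At these points $V_gg$ vanishes if $b\neq0$ or $|a|\geq2$, by disjointness of supports. It vanishes if $b=0$ and $a=\pm1$, because the rows of $U$ are orthogonal. If $a=b=0$, it equals $\frac12\widehat\chi_{[0,2)\times[0,1)}(k/2,l)$, because the rows are unit vectors. By Lemma \ref{complete} we get a basis, although $|g|$ takes two nonzero values. Tensor products give examples for $d>2$.
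\end{rem}

\begin{thebibliography}{99}

\bibitem{AAK} E. Agora, J. Antezana, M. N. Kolountzakis, \emph{Tiling functions and Gabor orthonormal basis}, Appl. Comput. Harmon. Anal. 48 (2020), 96--122; arXiv:1704.02831.

\bibitem{BM} D. Bose, S. Madan, \emph{Spectrum is periodic for $n$-intervals}, J. Funct. Anal. 260 (2011), 308--325.

\bibitem{CL} R. Chung, C.-K. Lai, \emph{Non-symmetric convex polytopes and Gabor orthonormal bases}, Proc. Amer. Math. Soc. 146 (2018), 5147--5155.

\bibitem{DPL} A. Debernardi Pinos, N. Lev, \emph{Gabor orthonormal bases, tiling and periodicity}, arXiv:2109.02240.

\bibitem{DL} D. E. Dutkay, C.-K. Lai, \emph{Uniformity of measures with Fourier frames}, Adv. Math. 252 (2014), 684--707.

\bibitem{FMM} B. Farkas, M. Matolcsi, P. M\'ora, \emph{On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. 12 (2006), 483--494.

\bibitem{Fu} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

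\bibitem{GLW} J.-P. Gabardo, C.-K. Lai, Y. Wang, \emph{Gabor orthonormal bases generated by the unit cubes}, J. Funct. Anal. 269 (2015), 1515--1538.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{IK} A. Iosevich, M. N. Kolountzakis, \emph{Periodicity of the spectrum in dimension one}, Anal. PDE 6 (2013), 819--827.

\bibitem{IM} A. Iosevich, A. Mayeli, \emph{Gabor orthogonal bases and convexity}, Discrete Anal. 2018, Paper No. 19.

\bibitem{KM} M. N. Kolountzakis, M. Matolcsi, \emph{Tiles with no spectra}, Forum Math. 18 (2006), 519--528.

\bibitem{L} I. {\L}aba, \emph{Fuglede's conjecture for a union of two intervals}, Proc. Amer. Math. Soc. 129 (2001), 2965--2972.

\bibitem{LM} C.-K. Lai, A. Mayeli, \emph{Non-separable lattices, Gabor orthonormal bases and tilings}, J. Fourier Anal. Appl. 25 (2019), 3075--3103.

\bibitem{LeM} N. Lev, M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

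\bibitem{Li} L. Liehr, \emph{Compactly supported Gabor orthonormal bases}, arXiv:2605.29984.

\bibitem{LW} Y. Liu, Y. Wang, \emph{The uniformity of non-uniform Gabor bases}, Adv. Comput. Math. 18 (2003), 345--355.

\bibitem{Me} Y. Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{PS} G. P\'olya, G. Szeg\H{o}, \emph{Problems and Theorems in Analysis I}, Springer, 1972.

\bibitem{TV} T. Tao, V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Z} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
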